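\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\rad}[1]{\text{\rm rad}(#1)}

\begin{document}
\title{Outerplanarity Bounds for Planar Graphs from One Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Outerplanarity Bounds from One Breadth-First Search}
\institute{}
\maketitle

\begin{abstract}
Biedl and Mondal proved that an $n$-vertex planar graph in which every
cycle with vertices on both sides has length at least $g\geq 3$ has a
planar supergraph of radius at most
$\lfloor\tfrac{n-2}{2g}\rfloor+2g-1$, and that a suitable center can be
found in linear time. Their main bound on the outerplanarity follows.
We give a short, self-contained proof of this theorem. The center is
found by running one breadth-first search and walking back
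$\lfloor\tfrac{n-2}{2g}\rfloor+1$ steps from a deepest vertex, and the
analysis is a single count of layer sizes. The proof also lowers the term
$2g-1$ to $g+1$. A small variation replaces it by an absolute constant,
which answers a question of Biedl and Mondal.
\end{abstract}

\section{Introduction}

A plane graph can be taken apart in rounds, each of which deletes the
vertices currently on the outerface. The \emph{outerplanarity} of a planar
graph is the least number of rounds over all of its planar embeddings.
(Section~\ref{sec:definitions} has the formal definitions.) The parameter
governs the run-time of Baker's dynamic programs~\cite{Baker}, and it yields
lower bounds on the size of grid drawings~\cite{DLT}. It can be computed
exactly in polynomial time~\cite{BienstockMonma,Kammer}. Here we are
concerned with how large it can be.

The first bounds came from the radius, since the outerplanarity is at most
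one more than the radius of any planar supergraph. Harant~\cite{Harant}
showed that 3-connected planar graphs with faces of bounded length have
radius at most $\tfrac{n}{6}+O(1)$. Ali, Dankelmann and
Mukwembi~\cite{ADM} obtained $\tfrac{n}{2\kappa}+O(1)$ for such graphs of
connectivity $\kappa\in\{3,4,5\}$. Biedl and Mondal~\cite{BM} removed both
the restriction on the faces and the one on the connectivity. They call a
cycle of an embedded graph a \emph{fence} if each of its two sides contains
a vertex that is not on the cycle, and they call the minimum length of a
fence the \emph{fence-girth}. Their main theorem says that if $g\geq 3$ is
at most the fence-girth, then some planar supergraph has a vertex of
eccentricity at most $\lfloor\tfrac{n-2}{2g}\rfloor+2g-1$, and that this
vertex can be found in linear time.

Their proof is the only one that we are aware of. It arranges the components
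that arise during peeling in a tree and takes a weighted separator-node of
this tree. It then distinguishes cases by the size of this node, the number
of vertices stored above it, and the number of vertices stored far below it.
Several cases rely on a separate square-root bound for distances within a
node. None of these steps is needed for the following, slightly stronger,
result.

\begin{enumerate}
\item[] {\bf C1.} If $g\geq 1$ is at most the fence-girth of $G$, then in
linear time we can find a planar supergraph of $G$ and a vertex of
eccentricity at most $\lfloor\tfrac{n-2}{2g}\rfloor+g+1$ in it. Hence $G$
has outerplanarity at most $\lfloor\tfrac{n-2}{2g}\rfloor+g+2$
(Section~\ref{sec:fencegirth}).
\end{enumerate}

Since $g+1\leq 2g-1$ for $g\geq 2$, this contains the theorem of Biedl and
Mondal. They also asked whether the additive term has to depend on $g$ at
all. The vertex found for {\bf C1} shows that it does not.

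\begin{enumerate}
\item[] {\bf C2.} Under the same assumption, $G$ has outerplanarity at most
$\lfloor\tfrac{n-2}{2g}\rfloor+28$, and an outerface that achieves this can
be found in linear time (Section~\ref{sec:constant}).
\end{enumerate}

Several of our ingredients are borrowed, although we prove everything that
we use. The layers, the fact that they contain fences, and the idea of a
detour towards the root until a small layer is met all come from~\cite{BM}.
The augmentation by one star per face goes back to Biedl~\cite{Biedl}.
Exploiting small layers of a breadth-first search is familiar from Lipton
and Tarjan~\cite{LT}. Counting vertices along shortest paths and packing
disjoint neighbourhoods are standard for radius bounds, see Erd\H{o}s
et al.~\cite{EPPT}, and walking back from a farthest vertex is how
Handler~\cite{Handler} finds the center of a tree.

The simplification has two sources. First, a layer with fewer than $2g$
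vertices has no room for two disjoint fences, so we can work with entire
layers and need no tree of components. Second, we place the center at a
prescribed distance from a deepest vertex instead of balancing weights
around it. One inequality then pays for all detours.

\section{Definitions}
\label{sec:definitions}

Throughout, $G$ is a graph with $n\geq 3$ vertices and a fixed
crossing-free drawing on the sphere, given by the boundary walks of its
faces. It may be disconnected and may have loops and parallel edges.
Linear time means linear in the size of $G$, which is $O(n)$ if $G$ is
simple. The fence-girth refers to the given drawing and is $\infty$ if there
is no fence. As in~\cite{BM}, we are also given an integer $g\geq 1$ that is
at most the fence-girth.

We write $d_H$ for the distance in a graph $H$. The \emph{eccentricity} of a
vertex $s$ is $\max_z d_H(s,z)$, and the \emph{radius} $\rad{H}$ is the
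smallest eccentricity. The \emph{face-distance} $d(x,y)$ is the least number
of steps from $x$ to $y$, where a step moves between two vertices that are
incident to a common face of $G$. It is finite: a curve from $x$ to $y$ that
avoids all other vertices runs through a sequence of faces in which any two
consecutive ones share an edge.

Once a face has been chosen as outerface, the first \emph{peel} is the set
of vertices on it. Each further peel is the set of vertices on the outerface
of the graph that is left after deleting the earlier peels. The
\emph{outerplanarity} is the least number of non-empty peels over all
drawings and outerfaces. Our upper bounds never change the drawing on the
sphere, so they also hold for the fixed-spherical-embedding outerplanarity
of~\cite{BM}.

\begin{observation}
\label{obs:peels}
If $d(s,z)\leq \ell$ for all vertices $z$, then any outerface incident to
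$s$ gives at most $\ell+1$ peels.
\end{observation}
\begin{proof}
When a vertex is peeled off, all faces at it become part of the outerface.
So every vertex that shares a face with it is gone one round later. By
induction, $z$ is gone after $d(s,z)+1$ rounds.
\qed\end{proof}

\section{Toolbox}
\label{sec:toolbox}

\paragraph{The layers:}
Fix any vertex $r$ as the \emph{root}. Let $L_i=\{z: d(r,z)=i\}$, and let
$L_k$ be the last non-empty \emph{layer}. We compute the layers by a
breadth-first search from $r$. When a vertex $x$ leaves the queue, we scan
each face at $x$ that has not been scanned before. Every undiscovered
vertex on such a face becomes a child of $x$ and enters the queue. The
result is a spanning tree $T$ in which the vertices of depth $i$ are those
of $L_i$. For $z\in L_j$, we write
\[ r=z_0,\ z_1,\ \dots,\ z_j=z \]
for the path from $r$ to $z$ in $T$. Thus $z_i\in L_i$, and consecutive
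vertices of this path share a face.

\paragraph{Augmenting $G$:}
Let $H$ be obtained from $G$ by adding those edges of $T$ that are missing.
Each face is scanned only once, so the edges that it contributes form a
star, which can be drawn inside the face without crossings. Hence $H$ is
planar. The ends of every edge of $H$ share a face of $G$, so $d\leq d_H$.
Also, $d_H(r,z)=d(r,z)$ for all $z$.

\paragraph{Fences within a layer:}
The following lemma is the only topological fact that we need about the
layers.

\begin{lemma}
\label{lem:fence}
Let $z\in L_j$ and $0<i<j$. Then $z_i$ lies on a fence of $G$ that has all
its vertices in $L_i$. In particular, $|L_i|\geq g$ for all $0<i<k$.
\end{lemma}
\begin{proof}
Call a face of $G$ \emph{low} if it has a vertex in
$L_0\cup\dots\cup L_{i-1}$, and \emph{high} otherwise. Vertices on low faces
have depth at most $i$, and vertices on high faces have depth at least $i$.
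Let $B$ be the set of edges with a low face on one side and a high face on
the other. Then all ends of edges of $B$ are in $L_i$. Going once around a
vertex, we switch between low and high an even number of times. So all
degrees in $B$ are even, and $B$ splits into edge-disjoint cycles.

All faces at $r$ are low and all faces at $z$ are high. A curve from $r$ to
$z$ in general position therefore crosses $B$ an odd number of times, and so
it crosses one of the cycles, say $C$, an odd number of times. Since
$r,z\notin L_i$, they lie strictly on opposite sides of $C$, and $C$ is a
fence. Two vertices that share a face cannot lie strictly on opposite sides
of $C$. So one of $z_0,\dots,z_j$ is on $C$, and this can only be $z_i$.
\qed\end{proof}

\begin{lemma}
\label{lem:cross}
Let $i>0$ and $|L_i|<2g$. If $y$ and $z$ have depth greater than $i$, then
$G[L_i]$ contains a path of length at most $g$ from $y_i$ to $z_i$.
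\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fence}, there are fences $C$ through $z_i$ and $C'$
through $y_i$ within $L_i$. Each has at least $g$ vertices, so they
intersect. At most $2g-1-|C|$ vertices of $C'$ are not on $C$. Walking from
$y_i$ along $C'$ in the better of the two directions, we hence reach $C$
within $\tfrac{1}{2}(2g-|C|)$ steps. At most $\tfrac{1}{2}|C|$ further steps
along $C$ lead to $z_i$.
\qed\end{proof}

\section{Outerplanarity and Fence-Girth}
\label{sec:fencegirth}

\paragraph{The center $s$:}
Set $\delta=\lfloor\tfrac{n-2}{2g}\rfloor+1$, so that $n-2<2g\delta$. If
$k\leq\delta$, then let $s=r$. Otherwise pick any $t\in L_k$ and walk
$\delta$ steps from $t$ towards the root. That is, let $s=t_m$, where
$m=k-\delta$.

\begin{theorem}
\label{thm:main}
Let $G$ be a spherically embedded graph with $n\geq 3$ vertices and
fence-girth at least $g$, where $g\geq 1$ is an integer. Then $G$ has a
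planar supergraph $H$ with a vertex $s$ of eccentricity at most
$\lfloor\tfrac{n-2}{2g}\rfloor+g+1$. Both $H$ and $s$ can be found in linear
time.
\end{theorem}
\begin{proof}
Take $H$ and $s$ as above; the run-time is verified in
Section~\ref{sec:runtime}. We show that $d_H(s,z)\leq\delta+g$ for every
vertex $z$. This is clear if $k\leq\delta$, so assume that $k>\delta$.

Let $z\in L_j$. Let $i$ be the largest index in $\{1,\dots,j-1\}$ with
$|L_i|<2g$, and let $i=0$ if there is none. The layers $L_0$ and $L_k$ are
non-empty, the $k-1$ layers between them have at least $g$ vertices each,
and $L_{i+1},\dots,L_{j-1}$ have at least $2g$ each. Therefore
\begin{equation}
\label{eq:count}
n\ \geq\ 2+g(k-1)+g(j-i-1).
\end{equation}
Since $n-2<2g\delta$, this gives $k+j-i\leq 2\delta+1$.

Now walk from $z$ to $z_i$ in $T$, cross over to $t_i$, and walk from $t_i$
to $s=t_m$ in $T$. The crossing takes $c$ steps, where $c=0$ if $i=0$, and
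$c\leq g$ by Lemma~\ref{lem:cross} if $i>0$. In both cases $c-i\leq g-1$.
The walk has length
\begin{equation}
\label{eq:walk}
(j-i)+c+|m-i|=
\begin{cases}
(j-m)+c & \text{if } i\geq m,\\
(k+j-i)-\delta+(c-i) & \text{if } i<m.
\end{cases}
\end{equation}
The first value is at most $(k-m)+g=\delta+g$. The second is at most
$(\delta+1)+(g-1)=\delta+g$.
\qed\end{proof}

Since $d\leq d_H$, Observation~\ref{obs:peels} now completes {\bf C1}.

\begin{corollary}
\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, we can find in linear time
an outerface of $G$ that gives at most $\lfloor\tfrac{n-2}{2g}\rfloor+g+2$
peels.
\end{corollary}

If $G$ is a $\kappa$-connected maximal planar graph, then $H=G$. Every fence
is a separating set, so we may use $g=\kappa$. Thus $s$ has eccentricity at
most $\lfloor\tfrac{n-2}{2\kappa}\rfloor+\kappa+1$ in $G$ itself.

\paragraph{Discussion:}
Biedl and Mondal remark that their algorithm can do without being told $g$.
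The same is true here. If $k\leq 1$, take $s=r$. Otherwise let $g^*$ be the
smallest size of a component of some $G[L_i]$, $0<i<k$, that contains a
vertex with a child in $T$. It can be computed in linear time, and it is at
least the fence-girth by Lemma~\ref{lem:fence}.

Let $2\leq\gamma\leq g^*$. Every layer $L_i$ with $0<i<k$ has at least
$\gamma$ vertices. If it has fewer than $2\gamma$, then it contains only one
such component, and so $d_H(z_i,t_i)\leq 2\gamma-2$. With $\gamma$ in place
of $g$ and $c\leq 2\gamma-2$, the proof of Theorem~\ref{thm:main} gives
eccentricity at most $\lfloor\tfrac{n-2}{2\gamma}\rfloor+2\gamma-1$. The
$\gamma$ that minimizes this expression meets the bound of~\cite{BM} for all
admissible $g$ at once.

\subsection{Run-time considerations}
\label{sec:runtime}

One pass over the boundary walks lists the faces at each vertex. The search
reads each such list once and scans each face once, so it takes linear time.
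To obtain $H$, each vertex other than $r$ checks among its own edges whether
it is already adjacent to its parent. Finally, $t$ can be taken to be the
last vertex discovered, and $s$ is reached from it along $\delta$
parent-pointers. The fences and walks in the proofs are never computed.

\subsection{Tightness}
\label{sec:tight}

Biedl and Mondal also showed that the term $\lfloor\tfrac{n-2}{2g}\rfloor$
cannot be improved. For completeness, we include a trimmed version of their
construction.

\begin{theorem}[cf.~\cite{BM}]
\label{thm:lower}
For all $g\geq 3$ and $q\geq 1$, there is a planar graph with $n=g(2q+1)$
vertices that has fence-girth $g$ in every drawing and outerplanarity at
least $q+1=\lfloor\tfrac{n-2}{2g}\rfloor+1$.
\end{theorem}
\begin{proof}
Draw concentric $g$-cycles $C_{-q},\dots,C_q$, each with its vertices
numbered $0,\dots,g-1$ in order. For $g=3$, join equally numbered vertices
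of consecutive cycles. For $g\geq 4$, set $h=\lfloor g/2\rfloor$ and join
the vertices $1$ and $h+1$ of $C_i$ to the vertices $0$ and $h$ of
$C_{i+1}$, respectively. The girth is $g$. Indeed, for $g\geq 4$ any further
cycle uses at least two joining edges, and at least $h$ edges of both the
first and the last $C_i$ that it meets.

Consider any planar embedding, and let $-q<i<q$. The cycles before $C_i$
induce a connected subgraph, and so do those after $C_i$. These two
subgraphs lie on opposite sides of $C_i$. For $g\geq 4$, this holds because
their attachments alternate along $C_i$. For $g=3$, we could otherwise
contract both and put a new vertex on the other side of $C_i$ to draw
$K_{3,3}$. So $C_0$ is a fence.

One of $C_1$ and $C_{-1}$ is inside $C_0$, say $C_1$. By induction,
$C_{i+1}$ is inside $C_i$ for all $0\leq i<q$. No vertex of $C_{i+1}$ is on
the outerface while $C_i$ is intact, so there are at least $q+1$ peels.
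\qed\end{proof}

\section{A Constant Additive Term}
\label{sec:constant}

The term $g$ in Theorem~\ref{thm:main} is the cost of crossing a layer along
edges of $G$. If we may cross through faces, then a constant number of steps
is enough, provided that the two neighbouring layers are small as well.

\begin{theorem}
\label{thm:constant}
Under the assumptions of Theorem~\ref{thm:main}, the same vertex $s$ has
eccentricity at most $\lfloor\tfrac{n-2}{2g}\rfloor+27$ in a planar
supergraph $H'$ of $G$ that can be found in linear time.
\end{theorem}
\begin{proof}
It suffices to show that $d(s,z)\leq\delta+26$ for all $z$, because the
augmentation of Section~\ref{sec:toolbox} with root $s$ then serves as $H'$.
We keep the layers with root $r$ and again assume that $k>\delta$. Call a
layer $L_h$ with $0<h<k$ \emph{thin} if $|L_h|<2g$ and
$|L_{h-1}|,|L_{h+1}|<4g$. For $z\in L_j$, let $i$ be the largest index of a
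thin layer in $\{1,\dots,j-1\}$, and let $i=0$ if there is none.

Inequality~\eqref{eq:count} still holds. To see this, give each layer its
size as weight. Let each layer of size at least $4g$ pass weight $g$ to each
neighbouring layer; it keeps at least $2g$. Afterwards $L_0$ and $L_k$ have
weight at least 1, the layers between them have weight at least $g$, and
those among them that are not thin have weight at least $2g$.

Next we claim that $c:=d(z_i,t_i)\leq 26$. Suppose not; then $i>0$. By
Lemma~\ref{lem:cross}, a path in $G[L_i]$ connects $z_i$ to $t_i$, and
$d(z_i,\cdot)$ changes by at most 1 along each of its edges. So there are
$x_0,\dots,x_9\in L_i$ with $d(z_i,x_a)=3a$. Their pairwise face-distances
are at least 3. Hence Lemma~\ref{lem:fence}, applied with root $x_a$, shows
that at least $g$ vertices have face-distance 1 from $x_a$. These ten sets
of vertices are pairwise disjoint and lie in $L_{i-1}\cup L_i\cup L_{i+1}$.
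But this union has fewer than $10g$ vertices, a contradiction.

We now have $k+j-i\leq 2\delta+1$, $c\leq 26$ and $c-i\leq 25$. So both
values in~\eqref{eq:walk} are at most $\delta+26$, and they bound $d(s,z)$.
\qed\end{proof}

Together with Observation~\ref{obs:peels}, this proves {\bf C2}.

\section{Remarks}

For every $g\geq 3$ and the values of $n$ in Theorem~\ref{thm:lower}, the
largest outerplanarity of an $n$-vertex graph with fence-girth $g$ exceeds
$\lfloor\tfrac{n-2}{2g}\rfloor$ by at least 1 and at most $\min\{g+2,28\}$.
We have not tried to optimize the constant 28. What is its best value?

Like the algorithm in~\cite{BM}, ours never determines the fence-girth. The
question raised there, of how quickly this parameter can be computed, is not
addressed by our method.

\end{document}
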